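\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\Id}{\operatorname{Id}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Density convergence for homogeneous sums and in the Breuer--Major theorem with non-Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F_n$ be homogeneous multilinear polynomials of degree $d\ge2$ in i.i.d.\ variables of finite variance. Suppose that their influences vanish and that they satisfy the central limit theorem. We prove that their densities converge uniformly, with all derivatives, as soon as some convolution power of the input law has a H\"older distribution function of exponent larger than $1/2$. This covers all laws in Gnedenko's local limit theorem, and also singular laws such as the Cantor distribution. The exponent $1/2$ cannot be lowered for $d=2$. The proof rests on a dimension-free inequality which dominates the characteristic function of a polynomial by that of a Gaussian polynomial. We also obtain fourth moment rates, and density convergence in the Breuer--Major theorem for linear processes.
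\end{abstract}

\section{Introduction}

Let $X=\{X_i;i\ge1\}$ be i.i.d.\ centered random variables with unit variance, and let $G=\{G_i;i\ge1\}$ be i.i.d.\ standard Gaussian variables, whose density we denote by $\phi$. A symmetric kernel $f:\{1,\dots,N\}^d\to\R$ defines the homogeneous sum of order $d$
\[
Q_f(X)=\sum_{i_1,\dots,i_d\ \mathrm{distinct}} f(i_1,\dots,i_d)\,X_{i_1}\cdots X_{i_d}.
\]
We call $f$ \emph{normalized} if it vanishes on the diagonals and $d!\|f\|^2=1$, where $\|\cdot\|$ is the Euclidean norm. In that case $Q_f(X)$ has unit variance. The influence of the index $i$ is $\Inf_i(f)=\sum_{i_2,\dots,i_d}f(i,i_2,\dots,i_d)^2$.

We ask when a central limit theorem for $Q_f(X)$ implies the convergence of densities. Two cases are understood. For the linear sums $n^{-1/2}(X_1+\dots+X_n)$, Gnedenko's theorem \cite[Chapter VII]{Pe} says that the densities converge uniformly if and only if
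\begin{equation}\label{gned}
X_1+\dots+X_p\ \text{ has a bounded density for some } p\ge1.
\end{equation}
For Gaussian inputs, $Q_f(G)$ lies in the $d$th Wiener chaos, and the central limit theorem is equivalent to the convergence of the fourth moment to $3$ \cite{NuPe}. Hu, Lu and Nualart \cite{HLN} showed that the densities then converge if the norm of the Malliavin derivative has bounded negative moments. Hu, Nualart, Tindel and Xu \cite{HNTX} verified this condition in the Breuer--Major theorem \cite{BM} for polynomials of a causal Gaussian linear process. Herry, Malicet and Poly then proved that it always holds. We shall use their result in the following form \cite[Section 1.3.1]{HMP}.

\begin{theorem}[Herry, Malicet and Poly]\label{thm:HMP}
For all $d\ge2$ and $m\ge1$ there exist $\delta,C>0$ such that every $F$ in the $d$th Wiener chaos with $\E[F^2]=1$ and $\E[F^4]-3\le\delta$ satisfies $|\E[e^{\ii tF}]|\le C(1+|t|)^{-m}$ for all $t\in\R$.
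\end{theorem}

Exact rates in the Gaussian case are found in \cite{ENP,CCL}. For other inputs, convergence in law is well understood through de Jong's theorem \cite{dJ} and the invariance principle \cite{MOO,NPR}. Convergence in total variation is known when the input law has a suitable absolutely continuous component \cite{NoPo,BC}. As far as we know, the closest result on the uniform convergence of densities is \cite{HMP2}. It treats $d=2$, for inputs which are smooth nondegenerate functions of a Gaussian field. All these proofs use integration by parts with respect to the inputs.

We treat every order $d\ge2$, under an assumption which is weaker than \eqref{gned} and involves no differentiable structure. Write $\cL(Y,r)=\sup_x\Prob(x\le Y\le x+r)$ for the concentration function of a random variable $Y$.

\begin{hypothesis}\label{hyp}
There exist an integer $p\ge1$ and constants $K>0$ and $\alpha\in(1/2,1]$ such that $\cL(X_1+\dots+X_p,r)\le Kr^\alpha$ for all $r>0$.
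\end{hypothesis}

Condition \eqref{gned} is the case $\alpha=1$. We say that a function of $x_1,\dots,x_N$ has \emph{order at most $k$} if it is a finite sum of Borel functions, each depending on at most $k$ coordinates. Given disjoint sets $I_1,\dots,I_d\subset\{1,\dots,N\}$, we denote by $f^I$ the kernel which equals $f$ on the tuples having one entry in each $I_j$, and which vanishes elsewhere. Our main result is a comparison inequality that is valid at all frequencies and in all dimensions.

\begin{theorem}\label{thm:main}
Assume Hypothesis \ref{hyp}, let $d\ge2$ and set $\theta=(2p)^{-d}(\alpha-\frac12)^{d-1}$. There is a constant $c>0$, depending only on $d,p,K,\alpha$, with the following property. Let $f$ be a symmetric kernel, let $R$ have order at most $d-1$, and set $F=Q_f(X)+R(X)$. Then for all disjoint sets $I_1,\dots,I_d$ and all $t\in\R$, almost surely,
\begin{equation}\label{main}
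\Bigl|\E\bigl[e^{\ii tF}\,\big|\,X_i,\ i\notin I_1\cup\dots\cup I_d\bigr]\Bigr|
\le\Bigl(\E\bigl[e^{\ii ct\,Q_{f^I}(G)}\bigr]\Bigr)^{\theta}.
\end{equation}
\end{theorem}

The expectation on the right is a positive number, since $Q_{f^I}(G)$ is conditionally a centered Gaussian variable. Thus the smoothness of Gaussian polynomials passes to all the inputs allowed by Hypothesis \ref{hyp}. The first consequence is a local limit theorem which needs no moment beyond the variance. We write $p_F$ for the density of $F$.

\begin{theorem}\label{thm:dens}
Assume Hypothesis \ref{hyp}, and let $f_n$ be normalized kernels of order $d\ge2$ with $\max_i\Inf_i(f_n)\to0$. Suppose that $F_n=Q_{f_n}(X)$ converges in law to $\mathcal N(0,1)$. Then for every $m\ge0$, $F_n$ has a density of class $C^m$ for $n$ large enough, and
\[
\lim_{n\to\infty}\sup_{x\in\R}\bigl|p^{(m)}_{F_n}(x)-\phi^{(m)}(x)\bigr|=0 .
\]
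If moreover the functions $R_n$ have order at most $d-1$ and $F_n+R_n(X)$ converges in law, then the limit has a smooth density, and the densities converge uniformly with all their derivatives.
\end{theorem}

\begin{remark}
The Cantor distribution, centered and normalized, satisfies Hypothesis \ref{hyp} with $p=1$ and $\alpha=\log2/\log3$. Its characteristic function does not vanish at infinity, so $n^{-1/2}(X_1+\dots+X_n)$ has no density for any $n$. Nevertheless, the densities converge in $C^\infty$ in every order $d\ge2$.
\end{remark}

With a finite fourth moment we recover, for general inputs, the rate obtained in \cite{HLN,HNTX} for Gaussian ones.

\begin{theorem}\label{thm:rate}
Assume Hypothesis \ref{hyp} and $\E[X_1^4]<\infty$, and let $d\ge2$, $m\ge0$. There exist $\delta,C>0$, depending only on $d$, $m$ and the law of $X_1$, such that the following holds. If $f$ is normalized and $\Delta:=\E[Q_f(G)^4]-3\le\delta$, then $F=Q_f(X)$ has a density of class $C^m$, and
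\[
\sup_{x\in\R}\bigl|p^{(m)}_F(x)-\phi^{(m)}(x)\bigr|+\int_\R|p_F(x)-\phi(x)|\,dx\le C\sqrt{\Delta}.
\]
\end{theorem}

The rate $\sqrt\Delta$ cannot be improved in general. For a normalized sum of $n$ independent copies of $X_1\cdots X_d$ we have $\Delta=(3^d-3)/n$, and the Edgeworth expansion has a term of order $n^{-1/2}$ when $\E[X_1^3]\ne0$.

We next return to the setting of \cite{HNTX}, with a noise which need not be Gaussian or even absolutely continuous.

\begin{corollary}\label{cor:BM}
Let $(w_j)_{j\in\Z}$ be i.i.d.\ copies of $X_1$, and assume Hypothesis \ref{hyp}. Set $Y_k=\sum_j\psi_jw_{k-j}$ with $\psi\in\ell^2(\Z)$ and $\|\psi\|=1$, and let $\rho(k)=\E[Y_0Y_k]$. Let $P$ be a polynomial of degree $q\ge2$. Suppose that $\sum_k|\rho(k)|^q<\infty$ and that
\begin{equation}\label{nondeg}
\sum_{k\in\Z}\psi_{k-j_1}\cdots\psi_{k-j_q}\ne0\quad\text{for some distinct } j_1,\dots,j_q .
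\end{equation}
If $V_n=n^{-1/2}\sum_{k=0}^{n-1}P(Y_k)$ converges in law to $\mathcal N(0,\sigma^2)$, then $\sigma>0$, and the densities of $V_n$ converge uniformly, with all their derivatives, to the density of $\mathcal N(0,\sigma^2)$.
\end{corollary}

Conditions for this central limit theorem, which allow long memory, are given in \cite{Gi}. Condition \eqref{nondeg} holds, for instance, when $\psi$ is nonnegative and has at least $q$ nonzero coefficients. The last statement concerns the sharpness of Hypothesis \ref{hyp}.

\begin{proposition}\label{prop:sharp}
\emph{(i)} Condition \eqref{gned} holds if and only if, in every order $d\ge1$, all normalized homogeneous sums with vanishing influences which converge in law to $\mathcal N(0,1)$ have uniformly convergent densities.

\emph{(ii)} For each $d\ge2$ there is a bounded input law whose distribution function is H\"older continuous of every exponent smaller than $1/d$, and for which the following holds. Some sequence of normalized homogeneous sums of order $d$ has vanishing influences and converges in law to $\mathcal N(0,1)$, but none of its terms has a density.
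\end{proposition}

So the threshold $1/2$ is optimal for $d=2$. For a fixed $d\ge3$ the optimal threshold lies in $[1/d,1/2]$, and we do not determine it. For a single product of $d$ independent variables, the threshold for Fourier decay is $1/d$ \cite{OSS}, a result which refines the work of Bourgain \cite{Bo}.

The proof of Theorem \ref{thm:main} starts with the symmetrization of Weyl and G\"otze \cite{Go}. It then uses two further ingredients:
\begin{itemize}
\item A determinant bound for the characteristic function of a bilinear form in $k+k$ variables, with a constant that is only exponential in $k$. For $k=1$ this is the classical $L^2$ estimate for two measures of dimension larger than $1/2$ (see \cite{Bo}).
\item A H\"older inequality with weights given by the minors of the matrix, which removes the dependence on $k$. It is related to the use of H\"older and Brascamp--Lieb inequalities in \cite{Ba,RV}, and to the entropy bounds of \cite{AOV}.
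\end{itemize}

Section \ref{sec:prelim} contains the preliminaries. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and the other statements are proved in Section \ref{sec:dens}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Homogeneous sums}

Let $f$ be a symmetric kernel, possibly with diagonal entries, and let $f^\circ$ be its off-diagonal part. For $1\le r\le d-1$, view $f$ as a matrix $f_{(r)}$ whose columns are indexed by the last $r$ variables. The $r$th contraction of $f$ is $f\otimes_rf=f_{(r)}f_{(r)}^{T}$. We set
\[
\kappa(f)=\sum_{r=1}^{d-1}\|f\otimes_rf\|^2=\sum_{r=1}^{d-1}\|f_{(r)}\|_{S_4}^4,
\]
where $\|\cdot\|_{S_4}$ is the Schatten norm. The influences are the diagonal entries of $f\otimes_{d-1}f$. Restricting $f$ to a product set does not increase $\|f_{(r)}\|_{S_4}$, and $f^I$ is a sum of $d!$ such restrictions. Hence
\begin{equation}\label{contr}
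\sum_i\Inf_i(f)^2\le\kappa(f),\qquad \kappa(f\mathbf 1_{J^d})\le\kappa(f),\qquad\kappa(f^I)\le(d!)^4\kappa(f)
\end{equation}
for every set of indices $J$. If $f$ is normalized, then by \cite[Lemma 5.2.4]{NP}
\begin{equation}\label{fourth}
\kappa(f)\le\E[Q_f(G)^4]-3\le C_d\,\kappa(f).
\end{equation}

\begin{lemma}\label{lem:inv}
Let $f_n$ be normalized kernels of order $d\ge2$ with $\max_i\Inf_i(f_n)\to0$. If $Q_{f_n}(X)$ converges in law to $\mathcal N(0,1)$, then $\kappa(f_n)\to0$.
\end{lemma}

\begin{proof}
Let $X_i^L$ be the variable $X_i\mathbf 1_{\{|X_i|\le L\}}$, centered and normalized. Then
\[
\E\bigl[(Q_{f_n}(X)-Q_{f_n}(X^L))^2\bigr]=2-2\,\E[X_1X_1^L]^d,
\]
which tends to $0$ as $L\to\infty$, uniformly in $n$. For fixed $L$, the invariance principle \cite[Theorem 2.1]{MOO} says that the Kolmogorov distance between $Q_{f_n}(X^L)$ and $Q_{f_n}(G)$ tends to $0$. Therefore $Q_{f_n}(G)$ converges in law to $\mathcal N(0,1)$. Its fourth moment then tends to $3$ by \cite{NuPe}, and \eqref{fourth} concludes the proof.
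\end{proof}

\subsection{Concentration functions}

For a random variable $Y$, let $Y^{(n)}$ be the sum of $n$ independent copies of $Y$, divided by $\sqrt n$. Characteristic functions are related by
\begin{equation}\label{power}
\chi_Y(s)^n=\chi_{Y^{(n)}}(\sqrt n\,s).
\end{equation}
Assume Hypothesis \ref{hyp} and set $Z=X_1-X_2$. Let $\cZ$ be the family formed by the standard Gaussian law and the laws of $Z^{(pn)}$, $n\ge1$. This family is stable under $Y\mapsto Y^{(n)}$. Its members have second moment at most $2$, and their characteristic functions take values in $[0,1]$.

\begin{lemma}\label{lem:conc}
There is a constant $C$, depending only on $p,K,\alpha$, such that the following holds. Let $Y$ have its law in $\cZ$, let $\chi$ be its characteristic function, and set $\chi^*(y)=\max_{|u|\le1}\chi(y+u)$. Then for all $a\in\R$ and $T>0$,
\begin{align}
\E\bigl[e^{-T^2(Y-a)^2/2}\bigr]&\le CT^{-\alpha},\label{conc1}\\
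\int_\R\chi^*(y)^2e^{-(y-a)^2/(2T^2)}\,dy&\le CT^{1-\alpha}.\label{conc2}
\end{align}
\end{lemma}

\begin{proof}
We use Kesten's inequality \cite{Ke}: there is an absolute constant $C_0$ such that, for i.i.d.\ variables $W_i$,
\[
\cL(W_1+\dots+W_n,\ell)\le C_0n^{-1/2}\cL(W_1,\ell)\qquad\text{whenever }\cL(W_1,\ell)\le1/2 .
\]
Take $W_i$ distributed as $Z^{(p)}$. Then $\cL(W_1,\ell)\le K'\ell^\alpha$ with $K'=Kp^{\alpha/2}$. Define $\ell_0$ by $K'\ell_0^\alpha=1/2$, and let $r\le1$. If $r\sqrt n\le\ell_0$, then
\[
\cL(Z^{(pn)},r)\le C_0K'n^{(\alpha-1)/2}r^\alpha\le C_0K'r^\alpha .
\]
Otherwise we cover an interval of length $r\sqrt n$ by at most $2r\sqrt n/\ell_0$ intervals of length $\ell_0$, and we get $\cL(Z^{(pn)},r)\le C_0r/\ell_0$. The case $r>1$ and the Gaussian case are immediate. Thus $\cL(Y,r)\le Cr^\alpha$ for all $r>0$, uniformly over $\cZ$. Cutting the line into intervals of length $1/T$ gives \eqref{conc1}.

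The function $\chi$ is nonnegative and $2$-Lipschitz. If $h=\chi^*(y)$, then $\chi\ge h/2$ on a subinterval of $[y-2,y+2]$ of length $h/2$. So $\chi^*(y)^2\le4\int_{-2}^2\chi(y+u)\,du$. Moreover, for every $b\in\R$,
\[
\int_\R\chi(y)e^{-(y-b)^2/(2T^2)}dy=\sqrt{2\pi}\,T\,\E\bigl[e^{\ii bY}e^{-T^2Y^2/2}\bigr]\le CT^{1-\alpha}
\]
by \eqref{conc1}. These two facts give \eqref{conc2}.
\end{proof}

\subsection{A key lemma}

The next inequality replaces a product of many factors by products of a few factors raised to high powers.

\begin{lemma}\label{lem:key}
Let $\xi_1,\dots,\xi_N$ be random variables with values in $[0,1]$, and let $A,\gamma>0$. Let $w_J\ge0$, $J\subset\{1,\dots,N\}$, be weights with sum $W>0$. Suppose that, for every $J$ with $w_J>0$ and all positive integers $(n_j)_{j\in J}$,
\[
\E\Bigl[\prod_{j\in J}\xi_j^{n_j}\Bigr]\le A\Bigl(w_J\prod_{j\in J}6n_j\Bigr)^{-\gamma}.
\]
Then $\E[\xi_1\cdots\xi_N]\le AW^{-\gamma}$.
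\end{lemma}

\begin{proof}
Consider the probability $\pi(J)=w_J/W$ and its marginals $c_j=\sum_{J\ni j}\pi(J)$. We may discard the indices with $c_j=0$ and the sets with $w_J=0$. Put $n_j=\lfloor1/c_j\rfloor$, so that $1/2\le c_jn_j\le1$. Then
\[
\prod_j\xi_j\le\prod_j\xi_j^{c_jn_j}=\prod_J\Bigl(\prod_{j\in J}\xi_j^{n_j}\Bigr)^{\pi(J)}.
\]
H\"older's inequality and the assumption yield $\E[\prod_j\xi_j]\le Ae^{-\gamma S}$, where
\[
S=\sum_J\pi(J)\log w_J+\sum_jc_j\log(6n_j)=\log W-H(\pi)+\sum_jc_j\log(6n_j)
\]
and $H(\pi)$ is the Shannon entropy of $\pi$. Entropy is subadditive, and $-(1-c)\log(1-c)\le c$ on $[0,1]$. Hence
\[
H(\pi)\le\sum_jc_j\log(e/c_j)\le\sum_jc_j\log(6n_j),
\]
and therefore $S\ge\log W$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The proof has five steps. The constants in it depend only on $d,p,K,\alpha$. We set $\gamma=(2\alpha-1)/4$ and
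\[
A(x^1,\dots,x^d)=d!\sum_{i_1\in I_1,\dots,i_d\in I_d}f(i_1,\dots,i_d)\,x^1_{i_1}\cdots x^d_{i_d}.
\]
Thus $Q_{f^I}(G)=A(G^1,\dots,G^d)$ with $G^j=(G_i)_{i\in I_j}$.

\medskip
\emph{Step 1: Symmetrization.} Freeze the variables with index outside $I_1\cup\dots\cup I_d$. Then $F$ is a function of the $d$ independent blocks $X^j=(X_i)_{i\in I_j}$. Let $X^{j,0}$ and $X^{j,1}$ be independent copies of $X^j$. Applying the Cauchy--Schwarz inequality once for each block, we get
\[
|\E[e^{\ii tF}]|^{2^d}\le\E\Bigl[\exp\Bigl(\ii t\sum_{\omega\in\{0,1\}^d}(-1)^{\omega_1+\dots+\omega_d}F(X^{1,\omega_1},\dots,X^{d,\omega_d})\Bigr)\Bigr].
\]
The alternating sum cancels every term of $F$ which does not depend on all $d$ blocks. This removes $R$, and all the monomials of $Q_f$ except those of $A$. Therefore
\begin{equation}\label{sym}
|\E[e^{\ii tF}]|^{2^d}\le\E\bigl[e^{\ii tA(Z^1,\dots,Z^d)}\bigr],
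\end{equation}
where the coordinates of $Z^1,\dots,Z^d$ are independent copies of $Z$. The right-hand side does not depend on the frozen variables.

\medskip
\emph{Step 2: Passing to convolution powers.} The form $A$ is linear in $Z^1$. Integrating out this block in \eqref{sym} produces a product $\prod_i\chi_Z(y_i)\in[0,1]$, where the $y_i$ depend on the other blocks. By Jensen's inequality and \eqref{power},
\[
\E\Bigl[\prod_i\chi_Z(y_i)\Bigr]\le\E\Bigl[\prod_i\chi_{Z^{(p)}}(\sqrt p\,y_i)\Bigr]^{1/p}.
\]
We repeat this for each block. If the coordinates of $W^1,\dots,W^d$ are independent copies of $Z^{(p)}$, we obtain
\begin{equation}\label{pow}
|\E[e^{\ii tF}]|^{(2p)^d}\le\E\bigl[e^{\ii p^{d/2}tA(W^1,\dots,W^d)}\bigr].
\end{equation}
All the variables on the right now have their laws in $\cZ$.

\medskip
\emph{Step 3: Square matrices.} For a real matrix $M$ we write $B(M)=\E[e^{\ii\langle Y',MY\rangle}]$. Here the coordinates of $Y$ and $Y'$ are independent, and their laws are arbitrary, possibly different, members of $\cZ$. All the bounds below are uniform in the choice of these laws. We claim that if $M$ is $k\times k$, then
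\begin{equation}\label{square}
B(M)\le C^kD^{-\gamma},\qquad D:=\det(\Id+M^TM)=\det(\Id+MM^T).
\end{equation}

We shall use the Cholesky factorization in the following form. If $\Sigma$ is positive definite and $z_0\in\R^k$, then
\begin{equation}\label{chol}
\langle z-z_0,\Sigma(z-z_0)\rangle=\sum_{j=1}^kd_j^2\bigl(z_j-\ell_j(z_1,\dots,z_{j-1})\bigr)^2,\qquad\prod_{j=1}^kd_j^2=\det\Sigma,
\end{equation}
where $d_j>0$ and the functions $\ell_j$ are affine.

Let $\chi_j$ be the characteristic function of $Y'_j$. Let $U$ be uniform on $[-1,1]^k$ and independent of $Y$, and set $V=MY+U$. Then
\[
B(M)=\E\Bigl[\prod_j\chi_j((MY)_j)\Bigr]\le\E\Bigl[\prod_j\chi_j^*(V_j)\Bigr].
\]
For $n\in\Z^k$ consider the event $\Omega_n=\{Y\in n+[0,1)^k\}$. The measure $\Prob(\Omega_n,V\in dv)$ has the density
\[
g_n(v)=2^{-k}\,\Prob\bigl(\Omega_n,\ \|v-MY\|_\infty\le1\bigr)\le e^k\,\E\bigl[e^{-\frac12\|Y-n\|^2-\frac12\|v-MY\|^2}\bigr].
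\]
If $z_0$ minimizes the function $z\mapsto\|z-n\|^2+\|v-Mz\|^2$, then this function is at least $\langle z-z_0,(\Id+M^TM)(z-z_0)\rangle$. We apply \eqref{chol}, and integrate $Y_k,Y_{k-1},\dots,Y_1$ in this order by means of \eqref{conc1}. This gives
\[
g_n(v)\le C^k\prod_jd_j^{-\alpha}=C^kD^{-\alpha/2}.
\]

On $\Omega_n$, the vector $V-Mn$ is the image of $(Y-n,U)$ under the $k\times2k$ matrix $(M\ \ \Id)$, and $\|(Y-n,U)\|^2\le2k$. Setting $\Sigma=(\Id+MM^T)^{-1}$, we deduce that $\langle V-Mn,\Sigma(V-Mn)\rangle\le2k$ on $\Omega_n$. Consequently,
\[
\E\Bigl[\mathbf 1_{\Omega_n}\prod_j\chi^*_j(V_j)^2\Bigr]\le C^kD^{-\alpha/2}\,e^k\int_{\R^k}\prod_j\chi_j^*(v_j)^2\,e^{-\frac12\langle v-Mn,\Sigma(v-Mn)\rangle}\,dv .
\]
We apply \eqref{chol} to $\Sigma$, whose determinant is $1/D$, and integrate $v_k,\dots,v_1$ using \eqref{conc2} with $T=1/d_j$. The integral is at most $C^kD^{(1-\alpha)/2}$. So the left-hand side is at most $C^kD^{-2\gamma}$, and the Cauchy--Schwarz inequality yields
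\[
B(M)\le C^kD^{-\gamma}\sum_{n\in\Z^k}\Prob(\Omega_n)^{1/2}
=C^kD^{-\gamma}\prod_{j=1}^k\sum_{l\in\Z}\Prob(l\le Y_j<l+1)^{1/2}.
\]
Each of the last sums is bounded by an absolute constant. This follows from the Cauchy--Schwarz inequality with the weights $1+l^2$, since $\E[Y_j^2]\le2$. We have proved \eqref{square}.

\medskip
\emph{Step 4: Removing the dimension.} We now show that there is $\lambda>0$ such that, for real matrices $M$ of any size,
\begin{equation}\label{bil}
B(M)\le\det(\Id+\lambda MM^T)^{-\gamma}.
\end{equation}
We apply Lemma \ref{lem:key} twice, first to the columns and then to the rows.

Suppose first that $M$ has $k$ rows and rank $k$. Integrating out $Y$, we have $B(M)=\E[\prod_l\xi_l]$ with $\xi_l=\chi_{Y_l}((M^TY')_l)\in[0,1]$. Let $J$ be a set of $k$ columns, let $M^J$ be the corresponding square matrix, and let $(n_l)_{l\in J}$ be positive integers. By \eqref{power}, $\E[\prod_{l\in J}\xi_l^{n_l}]$ is of the form $B(M^J\operatorname{diag}(\sqrt{n_l}))$, with $Y_l$ replaced by $Y_l^{(n_l)}$. The new laws still belong to $\cZ$. So \eqref{square} gives, when $\det M^J\neq0$,
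\[
\E\Bigl[\prod_{l\in J}\xi_l^{n_l}\Bigr]\le(6^\gamma C)^k\Bigl((\det M^J)^2\prod_{l\in J}6n_l\Bigr)^{-\gamma}.
\]
Take $w_J=(\det M^J)^2$ if $|J|=k$, and $w_J=0$ otherwise. By the Cauchy--Binet formula these weights have sum $\det(MM^T)$. Lemma \ref{lem:key} yields
\begin{equation}\label{rect}
B(M)\le C_1^k\det(MM^T)^{-\gamma},\qquad C_1=6^\gamma C.
\end{equation}

Now let $M$ be arbitrary. Integrating out $Y'$, we have $B(M)=\E[\prod_j\xi'_j]$ with $\xi'_j=\chi_{Y'_j}((MY)_j)$. For a set $J$ of rows, let $M_J$ be the corresponding submatrix. Define $\lambda$ by $(6\lambda)^{-\gamma}=C_1$, and set
\[
w_J=\lambda^{|J|}\det(M_JM_J^T),\qquad w_\emptyset=1.
\]
If $w_J>0$, then \eqref{power} and \eqref{rect}, applied to $\operatorname{diag}(\sqrt{n_j})M_J$, give
\[
\E\Bigl[\prod_{j\in J}(\xi'_j)^{n_j}\Bigr]\le C_1^{|J|}\Bigl(\det(M_JM_J^T)\prod_{j\in J}n_j\Bigr)^{-\gamma}=\Bigl(w_J\prod_{j\in J}6n_j\Bigr)^{-\gamma}.
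\]
The $w_J$ are the principal minors of $\lambda MM^T$, so their sum is $\det(\Id+\lambda MM^T)$. Lemma \ref{lem:key} with $A=1$ proves \eqref{bil}.

\medskip
\emph{Step 5: Conclusion.} For independent standard Gaussian vectors $G$ and $G'$ we have $\E[e^{\ii\langle G',MG\rangle}]=\det(\Id+MM^T)^{-1/2}$. Hence \eqref{bil} reads
\begin{equation}\label{swap}
\E\bigl[e^{\ii\langle Y',MY\rangle}\bigr]\le\Bigl(\E\bigl[e^{\ii\sqrt\lambda\langle G',MG\rangle}\bigr]\Bigr)^{2\gamma}.
\end{equation}
Put $b_j(s)=\E[e^{\ii sA(G^1,\dots,G^j,W^{j+1},\dots,W^d)}]$. Given all the blocks but two, $A$ is a bilinear form in the remaining two. We apply \eqref{swap} conditionally, and then Jensen's inequality, which is possible because $2\gamma\le1$. For the first two blocks this gives $b_0(s)\le b_2(\sqrt\lambda s)^{2\gamma}$.

Since $\cZ$ contains the Gaussian law, the same argument applies to the blocks $j$ and $j+1$. It gives $b_j(s)\le b_{j+1}(\sqrt\lambda s)^{2\gamma}$ for $2\le j\le d-1$. Thus
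\[
b_0(s)\le b_d\bigl(\lambda^{(d-1)/2}s\bigr)^{(2\gamma)^{d-1}}.
\]
Recall that $2\gamma=\alpha-\frac12$. Together with \eqref{pow}, this proves \eqref{main} with $c=p^{d/2}\lambda^{(d-1)/2}$. \qed

\section{Convergence of densities}\label{sec:dens}

\subsection{Decay of characteristic functions}

All our density statements follow from the next estimate. The weight $H$ is needed only for the rates.

\begin{lemma}\label{lem:decay}
Assume Hypothesis \ref{hyp}, and let $d\ge2$ and $m,k\ge0$ be integers. There exist $\kappa_0,C>0$, depending only on $d,m,k,p,K,\alpha$, with the following property. Let $f$ be a symmetric kernel with $f^\circ\neq0$ and $\kappa(f)\le\kappa_0\|f^\circ\|^4$. Let $F=Q_f(X)+R(X)$, where $R$ has order at most $d-1$. Let $H$ be a polynomial in $X$ whose monomials are integrable and involve at most $k$ variables each. Then
\[
\bigl|\E[He^{\ii tF}]\bigr|\le C\,\E[|H|]\,(1+\|f^\circ\|\,|t|)^{-m},\qquad t\in\R.
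\]
\end{lemma}

\begin{proof}
By scaling we may assume that $\|f^\circ\|=1$. Set $L=(k+1)d$. Assign each index, independently and uniformly at random, to one of $L$ classes $I_{l,j}$, where $0\le l\le k$ and $1\le j\le d$. Let $g_l$ be the kernel $f^I$ associated with $I_{l,1},\dots,I_{l,d}$.

The mean of $\|g_l\|^2$ is $d!L^{-d}$. Changing the class of the index $i$ changes $\|g_l\|^2$ by at most $d\Inf_i(f)$. By the Efron--Stein inequality and \eqref{contr}, the variance of $\|g_l\|^2$ is at most $d^2\kappa_0$. If $\kappa_0$ is small, Chebyshev's inequality provides an assignment for which
\[
\tfrac12\,d!L^{-d}\le\|g_l\|^2\le1\qquad\text{for all }l.
\]
We fix this assignment. By \eqref{contr} and \eqref{fourth}, the normalized version of $Q_{g_l}(G)$ has fourth moment at most $3+C\kappa_0$. For $\kappa_0$ small, Theorem \ref{thm:HMP} therefore applies with the exponent $\lceil m/\theta\rceil+1$. Let $\E_l$ denote integration over the variables with index in $I_{l,1}\cup\dots\cup I_{l,d}$. Theorem \ref{thm:main} gives
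\begin{equation}\label{conddecay}
\bigl|\E_l[e^{\ii tF}]\bigr|\le C(1+|t|)^{-m}\qquad\text{almost surely, for }0\le l\le k.
\end{equation}

The operators $\E_0,\dots,\E_k$ commute, and each monomial of $H$ is fixed by at least one of them. So $\prod_l(\Id-\E_l)H=0$, that is,
\[
H=\sum_{\emptyset\ne\Lambda\subset\{0,\dots,k\}}(-1)^{|\Lambda|+1}H_\Lambda,\qquad H_\Lambda=\Bigl(\prod_{l\in\Lambda}\E_l\Bigr)H.
\]
We have $\E[|H_\Lambda|]\le\E[|H|]$. Moreover $\E[H_\Lambda e^{\ii tF}]=\E[H_\Lambda\E_l[e^{\ii tF}]]$ for any $l\in\Lambda$. The lemma now follows from \eqref{conddecay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dens}]
Let $\Phi_n$ be the characteristic function of $F_n+R_n(X)$; the first assertion is the case $R_n=0$. Lemma \ref{lem:inv} gives $\kappa(f_n)\to0$. By Lemma \ref{lem:decay} with $H=1$, for each $m$ we have $|\Phi_n(t)|\le C(1+|t|)^{-m-2}$ for all $t$ and all large $n$. Also $\Phi_n$ converges pointwise to the characteristic function $\Phi$ of the limit. By dominated convergence,
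\[
\int_\R|t|^m|\Phi_n(t)-\Phi(t)|\,dt\longrightarrow0,
\]
and Fourier inversion concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BM}]
Let $b$ be the leading coefficient of $P$, and set
\[
f_n(j_1,\dots,j_q)=\frac{b}{\sqrt n}\sum_{k=0}^{n-1}\psi_{k-j_1}\cdots\psi_{k-j_q},\qquad(j_1,\dots,j_q)\in\Z^q .
\]
This is the kernel which appears in the Gaussian Breuer--Major theorem. The summability of $|\rho|^q$ implies that $\kappa(f_n)\to0$; see the proof of \cite[Theorem 7.2.4]{NP}.

Let $j_1,\dots,j_q$ be as in \eqref{nondeg}, and let $a\ne0$ be the sum of that series, which converges absolutely. Then $\sqrt nf_n(j_1+s,\dots,j_q+s)\to ba$, uniformly in $n/4\le s\le3n/4$. Hence $\liminf_n\|f_n^\circ\|^2\ge b^2a^2/2$.

Let $V_{n,N}$ be obtained from $V_n$ by setting $w_j=0$ for $|j|>N$. It is the sum of the homogeneous sum with kernel $f_n\mathbf 1_{[-N,N]^q}$ and of monomials involving at most $q-1$ variables. By \eqref{contr}, Lemma \ref{lem:decay} applies to $V_{n,N}$ when $n$ is large and $N$ is large in terms of $n$. Since $V_{n,N}\to V_n$ in probability as $N\to\infty$, we get $|\E[e^{\ii tV_n}]|\le C(1+|t|)^{-m-2}$ for all large $n$. This forces $\sigma>0$, and we conclude as in the previous proof.
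\end{proof}

\subsection{Rates}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Write $\kappa=\kappa(f)$, so that $\kappa\le\Delta$ by \eqref{fourth}. For each $i$ we decompose $F=F_i+X_iD_i$, where $F_i$ and $D_i$ do not depend on $X_i$. Then $\sum_iX_iD_i=dF$, and $\Gamma=d^{-1}\sum_iD_i^2$ has mean $1$. We first check that
\begin{equation}\label{gam}
\E[|\Gamma-1|]+\sum_i\E[|D_i|^3]\le C\sqrt\kappa .
\end{equation}
Hypercontractivity for multilinear polynomials \cite[Section 3]{MOO} gives $\E[|D_i|^3]\le C\Inf_i(f)^{3/2}$. Since $\sum_i\Inf_i(f)\le1$, the sum in \eqref{gam} is bounded by the Cauchy--Schwarz inequality and \eqref{contr}.

Next we expand $\Gamma$, writing each square $X_u^2$ as $1+(X_u^2-1)$. This shows that $\Gamma-1$ is a linear combination, with coefficients depending only on $d$, of the sums
\[
T_{r,s}=\sum_{u,v,w}(f\otimes_rf)(u,v;u,w)\prod_a(X_{u_a}^2-1)\prod_aX_{v_a}\prod_aX_{w_a},
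\]
where $1\le r\le d-1$ and $0\le s\le d-r$. Here $u$ is an $s$-tuple, $v$ and $w$ are $(d-r-s)$-tuples, and all their entries are distinct. The contracted indices need no restriction, because $f$ vanishes on the diagonals. Terms of $T_{r,s}$ with different sets of indices are orthogonal, and each set occurs at most $(2d)!$ times. So $\E[T_{r,s}^2]\le C\|f\otimes_rf\|^2$, which proves \eqref{gam}.

Let $X^*$ have the zero-bias law of $X_1$ \cite{GR}. This means that $\E[X_1h(X_1)]=\E[h'(X^*)]$ for smooth $h$ with bounded derivative, and we have $\E[|X^*|]=\E[|X_1|^3]/2$. The function $\nu(x)=\Prob(X^*>x)-\Prob(X_1>x)$ is therefore integrable. If $h''$ is also bounded, then
\[
\E[X_1h(X_1)]=\E[h'(X_1)]+\int_\R h''(x)\nu(x)\,dx .
\]
We apply this identity to the variable $X_i$, conditionally on the others, with $h(x)=D_ie^{\ii t(F_i+xD_i)}$, and we sum over $i$. For $\Phi(t)=\E[e^{\ii tF}]$ we obtain
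\[
\Phi'(t)+t\Phi(t)=-t\,\E\bigl[(\Gamma-1)e^{\ii tF}\bigr]-\frac{\ii t^2}{d}\sum_i\int_\R\E\bigl[D_i^3e^{\ii t(F_i+xD_i)}\bigr]\nu(x)\,dx .
\]

The variable $F_i$ is the homogeneous sum whose kernel is $f$ with the index $i$ deleted. The squared norm of this kernel is at least $\|f\|^2-d\sqrt\kappa$, and $xD_i$ has order at most $d-1$. So, when $\delta$ is small, Lemma \ref{lem:decay} applies with $k=3d$ to every expectation on the right, uniformly in $i$ and $x$. With \eqref{gam}, this gives
\[
|\Phi'(t)+t\Phi(t)|\le C\sqrt\kappa\,(1+|t|)^{-m-2}.
\]
The difference $\Psi(t)=\Phi(t)-e^{-t^2/2}$ equals $\int_0^te^{(s^2-t^2)/2}(\Phi'(s)+s\Phi(s))\,ds$. Hence
\[
|\Psi(t)|\le C\sqrt\kappa\,(1+|t|)^{-m-2},\qquad|\Psi'(t)|\le C\sqrt\kappa\,(1+|t|)^{-m-1}.
\]
Fourier inversion gives the uniform bound. The $L^1$ bound follows from the inequality $\|p_F-\phi\|_{L^1}\le C(\|\Psi\|_{L^2}+\|\Psi'\|_{L^2})$, which is a consequence of the Cauchy--Schwarz inequality and Plancherel's theorem.
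\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(i) Necessity is seen on the sums $n^{-1/2}(X_1+\dots+X_n)$. For $d\ge2$, sufficiency is Theorem \ref{thm:dens}. For $d=1$ it is classical, and we recall the argument.

Let $\chi$ be the characteristic function of $X_1$, and choose $\varepsilon>0$ such that $|\chi(s)|\le e^{-s^2/4}$ for $|s|\le\varepsilon$. Under \eqref{gned} we have $\chi\in L^{2p}$ and $\eta:=\sup_{|s|\ge\varepsilon}|\chi(s)|<1$. Let $a_i\neq0$ be small coefficients with $\sum_ia_i^2=1$. H\"older's inequality with the exponents $a_i^{-2}$ gives
\[
\int_{|t|>T}\prod_i|\chi(a_it)|\,dt\le\int_{|t|>T}e^{-t^2/4}dt+\max_i|a_i|^{-1}\eta^{a_i^{-2}-2p}\int_\R|\chi(s)|^{2p}ds .
\]
The last term tends to $0$ with $\max_i|a_i|$. So the characteristic functions converge in $L^1$, and the densities converge uniformly.

(ii) Let $n_k=2^{2^k}$, and let $S$ be the set of positive integers lying outside all the intervals $(n_k,dn_k+k]$. Put $\zeta=\sum_{j\in S}\epsilon_j2^{-j}$, where the $\epsilon_j$ are independent and uniform on $\{0,1\}$. A dyadic interval of length $2^{-l}$ has probability at most $2^{-|S\cap[1,l]|}$, and $S$ has lower density $1/d$. So the distribution function of $\zeta$ is H\"older continuous of every exponent smaller than $1/d$. We let $X_1$ be $\zeta$, centered and normalized.

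Consider $\Pi=\prod_{j=1}^d(\zeta_j-\zeta'_j)$, where the $\zeta_j,\zeta_j'$ are independent copies of $\zeta$. Each variable $2^{n_k}(\zeta_j-\zeta'_j)$ is bounded by $2^{n_k}$, and lies within $2^{(1-d)n_k-k}$ of an integer. Hence $2^{dn_k}\Pi$ lies within $C_d2^{-k}$ of an integer, and
\[
\E\bigl[e^{2\pi\ii\,2^{dn_k}\Pi}\bigr]\longrightarrow1\qquad\text{as }k\to\infty.
\]
The normalized sums of $n$ independent copies of $\Pi$ are homogeneous sums of order $d$ in $X$. They have vanishing influences and converge in law to $\mathcal N(0,1)$. Their characteristic functions do not tend to $0$ at infinity, so none of them has a density.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AOV} N. Anari, S. Oveis Gharan and C. Vinzant. Log-concave polynomials, I: entropy and a deterministic approximation algorithm for counting bases of matroids. \emph{Duke Math. J.} 170 (2021).

\bibitem{Ba} K. Ball. Cube slicing in $\R^n$. \emph{Proc. Amer. Math. Soc.} 97 (1986).

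\bibitem{BC} V. Bally and L. Caramellino. Total variation distance between stochastic polynomials and invariance principles. \emph{Ann. Probab.} 47 (2019).

\bibitem{Bo} J. Bourgain. The discretized sum-product and projection theorems. \emph{J. Anal. Math.} 112 (2010).

\bibitem{BM} P. Breuer and P. Major. Central limit theorems for non-linear functionals of Gaussian fields. \emph{J. Multivariate Anal.} 13 (1983).

\bibitem{CCL} H. Chen, Y. Chen and Y. Liu. Optimal Sobolev rate for Gaussian density approximation of Wiener chaos vectors. arXiv:2609.07066.

\bibitem{dJ} P. de Jong. A central limit theorem for generalized multilinear forms. \emph{J. Multivariate Anal.} 34 (1990).

\bibitem{ENP} M. Ebina, I. Nourdin and G. Peccati. Optimal local central limit theorems on Wiener chaos. arXiv:2511.21496.

\bibitem{Gi} L. Giraitis. Central limit theorem for functionals of a linear process. \emph{Lithuanian Math. J.} 25 (1985).

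\bibitem{GR} L. Goldstein and G. Reinert. Stein's method and the zero bias transformation with application to simple random sampling. \emph{Ann. Appl. Probab.} 7 (1997).

\bibitem{Go} F. G\"otze. Asymptotic expansions for bivariate von Mises functionals. \emph{Z. Wahrsch. Verw. Gebiete} 50 (1979).

\bibitem{HMP} R. Herry, D. Malicet and G. Poly. Superconvergence phenomenon in Wiener chaoses. \emph{Ann. Probab.} 52 (2024). arXiv:2303.02628.

\bibitem{HMP2} R. Herry, D. Malicet and G. Poly. Regularity of laws via Dirichlet forms: application to quadratic forms in independent and identically distributed random variables. \emph{Probab. Theory Related Fields} 191 (2025).

\bibitem{HLN} Y. Hu, F. Lu and D. Nualart. Convergence of densities of some functionals of Gaussian processes. \emph{J. Funct. Anal.} 266 (2014).

\bibitem{HNTX} Y. Hu, D. Nualart, S. Tindel and F. Xu. Density convergence in the Breuer--Major theorem for Gaussian stationary sequences. \emph{Bernoulli} 21 (2015), 2336--2350.

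\bibitem{Ke} H. Kesten. A sharper form of the Doeblin--L\'evy--Kolmogorov--Rogozin inequality for concentration functions. \emph{Math. Scand.} 25 (1969), 133--144.

\bibitem{MOO} E. Mossel, R. O'Donnell and K. Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.} 171 (2010).

\bibitem{NP} I. Nourdin and G. Peccati. \emph{Normal Approximations with Malliavin Calculus}. Cambridge Univ. Press, 2012.

\bibitem{NPR} I. Nourdin, G. Peccati and G. Reinert. Invariance principles for homogeneous sums: universality of Gaussian Wiener chaos. \emph{Ann. Probab.} 38 (2010).

\bibitem{NoPo} I. Nourdin and G. Poly. An invariance principle under the total variation distance. \emph{Stochastic Process. Appl.} 125 (2015).

\bibitem{NuPe} D. Nualart and G. Peccati. Central limit theorems for sequences of multiple stochastic integrals. \emph{Ann. Probab.} 33 (2005).

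\bibitem{OSS} T. Orponen, N. de Saxc\'e and P. Shmerkin. On the Fourier decay of multiplicative convolutions. Preprint, 2023.

\bibitem{Pe} V. V. Petrov. \emph{Sums of Independent Random Variables}. Springer, 1975.

\bibitem{RV} M. Rudelson and R. Vershynin. Small ball probabilities for linear images of high-dimensional distributions. \emph{Int. Math. Res. Not.} (2015).

\end{thebibliography}

\end{document}
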